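\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{qu}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Normal models]{On normal models of abelian surfaces and their torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

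\begin{abstract}
A normal model of an algebraic surface is a birationally equivalent surface in $\PP^3$ with only isolated singularities. We prove that a torsor under an abelian surface, over any field of characteristic zero, can have a normal model only if it has a closed point of degree less than $5925$. So over every number field there are such torsors without a normal model. We give similar examples over $\CC(s)$ in every higher dimension. On the other hand, every double plane has normal models of arbitrarily large degree. For complex abelian surfaces we obtain a necessary condition, but we do not decide the existence of normal models.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a smooth projective geometrically irreducible surface over a field $k$ of characteristic zero. By a {\it normal model} of $T$ we mean a surface $X \subset \PP^3_k$ which is birational to $T$ over $k$ and has only finitely many singular points. A general projection of $T$ into $\PP^3$ is as a rule singular along a curve, and it has often been asked whether normal models exist (see \cite[Problem 10]{cdfp} and \cite[Problem 1.6]{aim}).

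A general plane section of a normal model is a smooth plane curve. Chen, Lazarsfeld and Moretti \cite{clm2} recently used this to find the first complex surfaces without a normal model. Their examples map onto curves of higher genus or have a very positive canonical class, and they leave open the case of abelian and K3-surfaces (\cite[Remark 2.4]{clm2}). In the other direction, they construct in \cite{clm1} normal models for a one-dimensional family of Jacobians of genus $2$. We know of no earlier obstruction for surfaces with trivial canonical class.

Here we give an obstruction for abelian surfaces which does not depend on the polarization. Over fields which are not algebraically closed it answers the question in the negative, provided that one admits all surfaces which become abelian over $\bar k$, that is, torsors under abelian surfaces.\\

In Theorem \ref{thm3.4} we show that, if a smooth plane curve of degree $d$ is mapped onto an ample cycle $\Gamma$ of an abelian surface, then
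$$
\Gamma^2 > \frac{d^4}{5925}.
$$
The exponent $4$ is best possible. We deduce that the varieties of the following three classes are not birational to normal hypersurfaces:
\begin{enumerate}
\item torsors under an abelian surface without a closed point of degree $< 5925$ (Theorem \ref{thm4.1}); they exist over every number field and over $\CC(s)$,
\item double covers of a complex abelian surface with smooth ample branch divisor and $K^2 \geq 11850$ (Proposition \ref{prop4.5}),
\item suitable torsors over $\CC(s)$ under abelian varieties of any dimension $n \geq 2$ (Theorem \ref{thm6.1}).
\end{enumerate}
Statement (1) would be obvious if normal models of abelian surfaces had small degree. However, we will see that a surface which has one normal model has normal models of arbitrarily large degree. The same construction gives normal models of all double planes, and thus of all complex K3-surfaces which have degree $2$ or Picard number $\geq 12$ (Theorem \ref{thm5.1} and its corollaries).

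The original question concerns complex surfaces, and we do not settle it for a very general abelian or K3-surface of high degree. For a complex abelian surface our result says only that the linear system defining a normal model of degree $d$ has a base point of multiplicity $> d^2/5925$.

Section 2 recalls some facts on theta divisors and on curves in abelian surfaces. In Section 3 we study abelian subvarieties of the Jacobian of a plane curve and prove the above inequality. It is applied to normal models in Section 4. Section 5 contains the existence results and Section 6 the extension to higher dimension.

\section{Preliminaries}

In this and the next section we work over $\CC$. By the Lefschetz principle the results hold over any algebraically closed field of characteristic zero.

Let $C$ be a smooth irreducible projective curve of genus $g \geq 1$ and $J = \Pic^0(C)$. For a line bundle $L$ of degree $g-1$ on $C$ the set
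$$
\Theta_L := \{ \alpha \in J \;|\; h^0(L \otimes \alpha) > 0 \}
$$
is a theta divisor of $J$. We write $\Theta$ for its numerical class. Riemann's singularity theorem (\cite[VI, \S 1]{acgh}) says that
\begin{equation} \label{eq2.1}
\mult_0 \Theta_L = h^0(L).
\end{equation}

Let $f: C \ra A$ be a morphism to an abelian variety and $\Gamma := f_*[C]$. Denote by $\widehat A = \Pic^0(A)$ the dual abelian variety and by
$$
u := f^*: \widehat A \ra J
$$
the induced homomorphism. We have $H_1(\widehat A,\ZZ) = H^1(A,\ZZ)$, and $\Theta$ is given by the cup product on $H_1(J,\ZZ) = H^1(C,\ZZ)$. So, up to a sign convention, the class $u^*\Theta$ is the alternating form
\begin{equation} \label{eq2.2}
(\xi,\eta) \mapsto \int_C f^*\xi \wedge f^*\eta = \int_A [\Gamma] \wedge \xi \wedge \eta
\end{equation}
on $H^1(A,\ZZ)$.

\begin{lem} \label{lem2.1}
If $A$ is a surface, then $(u^*\Theta)^2 = \Gamma^2$.
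\end{lem}

\begin{proof}
Choose a basis $e_1,\ldots,e_4$ of $H^1(A,\ZZ)$ such that $[\Gamma] = a\, e_1 \wedge e_2 + b\, e_3 \wedge e_4$. The form \eqref{eq2.2} takes the value $\pm b$ on $(e_1,e_2)$, the value $\pm a$ on $(e_3,e_4)$, and vanishes on the other pairs $(e_i,e_j)$ with $i<j$. Both classes are nef, so both self-intersection numbers equal $2|ab|$.
\end{proof}

The following estimate is the one used by Bauer and Szemberg to bound Seshadri constants of abelian surfaces (\cite[Appendix]{b}).

\begin{lem} \label{lem2.2}
Let $G$ be an irreducible curve on an abelian surface which is not a translate of an elliptic curve. If $G$ has multiplicity $\nu$ at some point, then $G^2 \geq \frac{7}{8}\nu^2$.
\end{lem}

\begin{proof}
The geometric genus of $G$ is at least $2$. Hence
$$
G^2 = 2p_a(G) - 2 \geq 2 + \nu(\nu-1) = \frac{7}{8}\nu^2 + \frac{1}{8}(\nu-4)^2. \qedhere
$$
\end{proof}

Finally recall that for a smooth plane curve $C$ of degree $d$ the restriction map
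\begin{equation} \label{eq2.3}
H^0(\PP^2,\cO_{\PP^2}(t)) \ra H^0(C,\cO_C(t))
\end{equation}
is surjective for all $t$ and bijective for $t<d$.

\section{The Jacobian of a plane curve}

Let now $C$ be a smooth plane curve of degree $d \geq 3$. Abelian varieties of effective divisor classes on $C$ have been studied by Debarre and Klassen \cite{dk} and by Smith and Vogt \cite{sv}. The results of \cite{sv}, which rest on Bogomolov's theorem, cover the next proposition for $9t<d$. Our proof is elementary. As in Abramovich and Harris \cite{ah}, we add divisors whose classes have a fixed sum.

\begin{prop} \label{prop3.1}
Let $B \subset J$ be an abelian subvariety of positive dimension and $t$ an integer with $0 \leq 6t < d$. Then
$$
h^0(\cO_C(t) \otimes \alpha) = 0 \quad \mbox{for a general} \; \alpha \in B.
$$
\end{prop}

\begin{proof}
This is clear for $t=0$. So let $t \geq 1$ and assume the contrary. By semicontinuity $\cO_C(t) \otimes \alpha$ has a section for every $\alpha \in B$. Hence there is an irreducible closed subvariety $Z$ of the symmetric product $C^{(td)}$ such that $D \mapsto \cO_C(D) \otimes \cO_C(-t)$ maps $Z$ onto $B$. Cutting by hyperplanes, we may assume that $\dim Z = \dim B$.

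Let $D_0$ be the largest divisor contained in all members of $Z$, and write $D = D_0 + M$ for $D \in Z$. A given point of $C$ does not lie in $M$ if $D$ is general. So the pairs $(D,D') \in Z \times Z$ for which $D_0$, $M$ and $M'$ are not pairwise disjoint form a proper closed subset. For reasons of dimension its image $W$ in $B \times B$ is a proper closed subset too.

Take a general pair $(\alpha_1,\alpha_2) \in B \times B$ and put $\alpha_3 := (\alpha_1 \otimes \alpha_2)^{-1}$. For $i \neq j$ and any choice of the two signs, $(\alpha_i^{\pm 1},\alpha_j^{\pm 1})$ is the image of $(\alpha_1,\alpha_2)$ under an automorphism of $B \times B$. Hence none of these pairs lies in $W$. Choose divisors $D_0 + M_i^{\pm}$ in $Z$ lying over $\alpha_i^{\pm 1}$. Then the four divisors
\begin{equation} \label{eq3.1}
D_0, \quad M_1^+ + M_1^-, \quad M_2^+ + M_2^-, \quad M_3^+ + M_3^-
\end{equation}
are pairwise disjoint.

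By \eqref{eq2.3} there are forms $P_1,P_2,P_3$ of degree $2t$ and $Q^+,Q^-$ of degree $3t$ whose divisors on $C$ are
$$
\Div P_i = 2D_0 + M_i^+ + M_i^-, \qquad \Div Q^{\pm} = 3D_0 + M_1^{\pm} + M_2^{\pm} + M_3^{\pm}.
$$
The forms $P_1P_2P_3$ and $Q^+Q^-$ cut out the same divisor and have degree $6t<d$. So, after multiplying by a constant, we have the identity of polynomials
$$
P_1P_2P_3 = Q^+Q^-.
$$

Let $R$ be the product of those irreducible factors of $Q^+$ which vanish at some point of $M_1^+$, taken with their multiplicities. By the disjointness of \eqref{eq3.1} such a factor divides neither $P_2$ nor $P_3$. Therefore it divides $P_1$, and so it vanishes at no point of $M_2^+ + M_3^+$. On the other hand $Q^+/R$ vanishes at no point of $M_1^+$. This gives
$$
\Div R = M_1^+ + D_1 \quad \mbox{with} \quad 0 \leq D_1 \leq 3D_0,
$$
and consequently
$$
\alpha_1 \simeq \cO_C(D_0 - D_1) \otimes \cO_C(\deg R - t).
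$$
There are only finitely many possibilities for the right hand side, whereas $\alpha_1$ is a general point of $B$. This is a contradiction.
\end{proof}

From now on let $t := \lceil \frac{d}{6} \rceil - 1$ and
\begin{equation} \label{eq3.2}
h(d) := h^0(\cO_C(t)) = \frac{(t+1)(t+2)}{2} \geq \frac{d(d+6)}{72}.
\end{equation}

\begin{prop} \label{prop3.2}
For every abelian subvariety $B \subset J$ of positive dimension there is a theta divisor $\Theta_L$ with
$$
B \not\subset \Theta_L \quad \mbox{and} \quad \mult_0 \Theta_L \geq h(d).
$$
\end{prop}

\begin{proof}
Fix $\alpha \in B$ with $h^0(\cO_C(t) \otimes \alpha) = 0$. A line bundle without sections has degree $\leq g-1$. If its degree is $< g-1$, its Serre dual has a section, and by Riemann-Roch the addition of a general point again gives a line bundle without sections. So there is an effective divisor $F$ such that $L := \cO_C(t) \otimes \cO_C(F)$ has degree $g-1$ and $h^0(L \otimes \alpha) = 0$. Then $\alpha \notin \Theta_L$. Since $h^0(L) \geq h(d)$, the assertion follows from \eqref{eq2.1}.
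\end{proof}

Pulling back this divisor we get

\begin{cor} \label{cor3.3}
If $v: E \ra J$ is a non-zero homomorphism from an elliptic curve, then $\deg v^*\Theta \geq h(d)$.
\end{cor}

The sharp bound in Corollary \ref{cor3.3} is $d^2/9$ (see \cite[Theorem 2.9]{sv} and \cite[Theorem A]{clm2}). The advantage of Proposition \ref{prop3.2} is that it applies just as well to abelian varieties of higher dimension.

\begin{theorem} \label{thm3.4}
Let $f: C \ra A$ be a morphism from a smooth plane curve of degree $d \geq 3$ to an abelian surface such that $\Gamma = f_*[C]$ is ample. Then
$$
\Gamma^2 \geq \frac{7}{8}\, h(d)^2 > \frac{d^4}{5925}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem2.1} we have $(u^*\Theta)^2 = \Gamma^2 > 0$. So $u: \widehat A \ra J$ has finite kernel. Proposition \ref{prop3.2}, applied to $B = u(\widehat A)$, gives an effective divisor $\Delta = u^*\Theta_L$ on $\widehat A$ with
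$$
\Delta^2 = \Gamma^2 \quad \mbox{and} \quad \mult_0 \Delta \geq h(d).
$$
Assume that $\Delta^2 < \frac{7}{8}h(d)^2$ and put $\epsilon := \sqrt{\frac{7}{8}\Delta^2}$. Then $\epsilon < h(d)$. We claim that every irreducible component $G$ of $\Delta$ satisfies
\begin{equation} \label{eq3.3}
\Delta \cdot G \geq \epsilon \cdot \mult_0 G.
\end{equation}
In fact, if $G$ is a translate of an elliptic curve, then $\mult_0 G \leq 1$, and $\Delta \cdot G \geq h(d)$ by Corollary \ref{cor3.3}. Otherwise \eqref{eq3.3} follows from Lemma \ref{lem2.2}, since $\Delta \cdot G \geq \sqrt{\Delta^2 \cdot G^2}$ by the Hodge index theorem.

Summing \eqref{eq3.3} over the components of $\Delta$, counted with their multiplicities, we obtain $\Delta^2 \geq \epsilon \, h(d)$. This means $\Delta^2 \geq \frac{7}{8}h(d)^2$, contrary to our assumption. The second inequality follows from \eqref{eq3.2} and $\frac{8}{7} \cdot 72^2 < 5925$.
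\end{proof}

\begin{rem} \label{rem3.5}
We have not tried to optimize the constant, but the exponent cannot be improved. Take a smooth plane quartic $C_0$ whose Jacobian maps onto an abelian surface $A$, for instance the Fermat quartic, and let $\Gamma_0$ be the cycle defined by $C_0$ in $A$. The preimage of $C_0$ under a general morphism $\PP^2 \ra \PP^2$ given by forms of degree $n$ is a smooth curve of degree $d = 4n$. For this curve $\Gamma = n^2\Gamma_0$, so that $\Gamma^2 = \frac{1}{256}\Gamma_0^2 \cdot d^4$.
\end{rem}

\section{Abelian surfaces}

Let $k$ be any field of characteristic zero. We come to the main result.

\begin{theorem} \label{thm4.1}
Let $T$ be a torsor under an abelian surface over $k$. Assume that $T$ has a normal model $X$ of degree $d$, and let $\Lambda$ be the linear system without fixed components on $T_{\bar k}$ which defines the map to $X$. Then
\begin{enumerate}
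\item the largest multiplicity $m$ of $\Lambda$ at a point satisfies $m > \frac{d^2}{5925}$,
\item $\Lambda$ has multiplicity $m$ at fewer than $5925$ points,
\item $T$ has a closed point of degree $< 5925$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2) we work over $\bar k$, where $T$ is an abelian surface. Let $\sigma: S \ra T$ be obtained by blowing up successively the base points of $\Lambda$, including the infinitely near ones. Let $m_i \geq 1$ be their multiplicities and $E_i$ the total transforms of the exceptional curves. The birational morphism $S \ra X$ pulls the plane sections back to members of $|H|$, where
$$
H = \sigma^*\Gamma - \sum m_iE_i
$$
and $\Gamma$ is a general member of $\Lambda$. We have $H^2 = d$ and $K_S = \sum E_i$.

Since $X$ is normal, $S \ra X$ is an isomorphism over the complement of a finite set. A general plane section $C$ of $X$ avoids this set. So $C$ is a smooth plane curve of degree $d$, which we may consider as a member of $|H|$ with $\sigma_*[C] = \Gamma$. The adjunction formula gives $K_S \cdot H = d(d-3) - d$. Hence
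\begin{equation} \label{eq4.1}
\sum m_i = d(d-4) \quad \mbox{and} \quad \Gamma^2 = d + \sum m_i^2.
\end{equation}
In particular $d \geq 4$ and $\Gamma$ is ample. If $\Lambda$ had no base point, then $T \ra X$ would be finite and birational, hence an isomorphism. But a smooth surface in $\PP^3$ is not abelian. So $m \geq 1$.

Multiplicities do not increase under blowing up, so that $m_i \leq m$ for all $i$. Now Theorem \ref{thm3.4} and \eqref{eq4.1} give
$$
\frac{d^4}{5925} < \Gamma^2 \leq d + m \cdot d(d-4) \leq m d^2,
$$
which is (1). Let $\Sigma \subset T(\bar k)$ be the non-empty set of points at which $\Lambda$ has multiplicity $m$. By \eqref{eq4.1} we have $m \cdot |\Sigma| < d^2$, and (2) follows from (1).

The map $T \dashrightarrow X$ is defined over $k$. So $\Sigma$ is stable under the Galois group of $\bar k$ over $k$, and any orbit in $\Sigma$ is a closed point as required in (3).
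\end{proof}

Recall that the {\it index} of a variety is the greatest common divisor of the degrees of its closed points.

\begin{cor} \label{cor4.2}
A torsor of index $\geq 5925$ under an abelian surface has no normal model. Such torsors exist over every number field.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{thm4.1}. According to \cite{cl}, over every number field there are curves $Y$ of genus $1$ of any given index. For an elliptic curve $E$ the surface $Y \times E$ is a torsor under an abelian surface and has the same index as $Y$.
\end{proof}

\begin{ex} \label{ex4.3}
Let $A$ be a complex abelian variety and $a \in A$ a point of finite order $N$. Let $T(A,a)$ be the torsor under $A$ over $\CC(s)$ given by the homomorphism which sends a generator of the Galois group of $\CC(s^{1/N})$ over $\CC(s)$ to $a$. We claim that its index is divisible by $N$.

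It suffices to see this over $k = \CC((s))$. The absolute Galois group of $k$ has a topological generator $\tau$ which acts on $T(A,a)(\bar k) = A(\bar k)$ by $\tau * p = \tau(p) + a$. The reduction map $r: A(\bar k) \ra A(\CC)$ satisfies $r(\tau(p)) = r(p)$. Hence
\begin{equation} \label{eq4.2}
r(\tau * p) = r(p) + a,
\end{equation}
and the length of every orbit is divisible by $N$.

So if $A$ is a surface and $N \geq 5925$, then $T(A,a)$ has no normal model over $\CC(s)$. If we take for $A$ one of the Jacobians of \cite{clm1}, then $T(A,a)$ does have a normal model over $\CC(s^{1/N})$. Thus the existence of a normal model depends on the ground field.
\end{ex}

\begin{rem} \label{rem4.4}
Let $X$ be a normal model of a complex abelian surface. The translations which are induced by projective automorphisms of $X$ act freely on the set $\Sigma$ of the above proof. So there are fewer than $5925$ of them, whatever the degree of $X$.
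\end{rem}

For covers of abelian surfaces the same argument gives an obstruction over $\CC$. In contrast to \cite[Proposition 2.1]{clm2}, it involves only the self-intersection of a class, which may well be a generator of the N\'eron-Severi group.

\begin{prop} \label{prop4.5}
Let $\pi: Y \ra A$ be a surjective morphism from a smooth complex projective surface to an abelian surface such that $K_Y$ is numerically equivalent to $\pi^*\eta$ for an ample $\QQ$-divisor $\eta$. If $\eta^2 \geq 5925$, then $Y$ has no normal model.

In particular, this holds for a double cover of $A$ with smooth ample branch divisor and $K_Y^2 \geq 11850$.
\end{prop}

\begin{proof}
Assume that $Y$ has a normal model of degree $d$. Define $\sigma: S \ra Y$ and $C \in |H|$ as in the proof of Theorem \ref{thm4.1}, and put $\Gamma := (\pi\sigma)_*[C]$. Since $H$ is big, $H - \epsilon (\pi\sigma)^*\eta$ is equivalent to an effective $\QQ$-divisor for some rational $\epsilon > 0$. So $\Gamma$ is the sum of an ample and an effective class on $A$ and thus ample. Since $H$ is nef,
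$$
0 < \eta \cdot \Gamma = \sigma^*K_Y \cdot H \leq K_S \cdot H = d(d-4).
$$
The Hodge index theorem gives $\eta^2 \cdot \Gamma^2 < d^4$, and Theorem \ref{thm3.4} implies $\eta^2 < 5925$. For a double cover branched along a member of $|2\eta|$ we have $K_Y = \pi^*\eta$ and $K_Y^2 = 2\eta^2$.
\end{proof}

\section{Double planes}

Double covers of rational surfaces behave quite differently. To see this we use maps of the form $(x:z) \mapsto (\varphi(x) : z\,G(x))$, where $\varphi$ is a plane Cremona transformation. Cremona transformations of $\PP^3$ lying over a plane one have been studied by Pan \cite{p}.

Let $e \geq 2$ and $b \geq 1$. Consider a polynomial
$$
F = z^e + f_1 z^{e-1} + \cdots + f_e,
$$
where $f_i \in k[x_0,x_1,x_2]$ is a form of degree $ib$. It defines a surface $Y$ in the total space of $\cO_{\PP^2}(b)$ which is finite over $\PP^2$.

\begin{theorem} \label{thm5.1}
Assume that $Y$ has only finitely many singular points and that $f_e$ is non-zero and squarefree. Then $Y$ has a normal model of degree $neb$ for every $n \geq 1$.
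\end{theorem}

\begin{proof}
Since $Y$ is reduced, the discriminant $\delta$ of $F$ with respect to $z$ is not zero. We choose the coordinates such that $\delta f_e$ does not vanish at $(0:0:1)$. The map
$$
\varphi := (x_0^n,\; x_0^{n-1}x_1,\; x_0^{n-1}x_2 + x_1^n)
$$
is an automorphism of the affine plane $x_0 \neq 0$, and neither $\delta \circ \varphi$ nor $f_e \circ \varphi$ is divisible by $x_0$. In particular $f_e \circ \varphi$ is squarefree. By Bertini's theorem there is a form $G$ of degree $nb-1$ over $k$ such that the curves $G=0$ and $f_e \circ \varphi = 0$ meet transversally (if $nb=1$, take $G=1$). Let $X \subset \PP^3$ be the surface of degree $neb$ defined by
$$
F' := F(\varphi(x),\, z\,G(x)) = 0.
$$
We have to show that $X$ has only finitely many singular points $(x:z)$ with $x \neq 0$. There are three cases.

(i) $x_0G(x) \neq 0$. On this open set $(x:z) \mapsto (\varphi(x), zG(x))$ is an open immersion, under which $X$ is the preimage of $Y$. So it contains only finitely many singular points of $X$.

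(ii) $G(x) = 0$. Then $f_e(\varphi(x)) = 0$, and at such a point
$$
dF' = d(f_e \circ \varphi) + z \, f_{e-1}(\varphi(x)) \, dG.
$$
By transversality this is not zero. So $X$ is smooth there.

(iii) $x_0 = 0$ and $G(x) \neq 0$. At a singular point we have $F' = \partial F'/\partial z = 0$, which implies $\delta(\varphi(x)) = 0$. This leaves finitely many points $x$ of the line $x_0 = 0$, and over each of them $X$ has at most $e$ points.

Hence $X$ has only isolated singularities. In particular it is geometrically irreducible, and the open immersion in (i) shows that it is birational to $Y$.
\end{proof}

\begin{cor} \label{cor5.2}
A surface with a normal model of degree $d \geq 2$ has a normal model of degree $nd$ for every $n \geq 1$.
\end{cor}

\begin{proof}
Choose coordinates such that the given model does not contain the point $(0:0:0:1)$ and meets the plane $z=0$ in a smooth curve. Then Theorem \ref{thm5.1} applies with $e=d$ and $b=1$.
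\end{proof}

By \cite{clm1} it follows that the degree $d$ in Theorem \ref{thm4.1} is not bounded.

\begin{cor} \label{cor5.3}
Every surface which admits a rational map of degree $2$ onto $\PP^2$ has normal models of arbitrarily large degree.
\end{cor}

\begin{proof}
The surface is birational to a double plane $z^2 = f$ with a squarefree form $f$ of degree $2b \geq 2$. The singular points of this double plane lie over the finitely many singular points of the curve $f=0$.
\end{proof}

\begin{ex} \label{ex5.4}
Corollary \ref{cor5.3} applies to every elliptic surface over $\PP^1$ with a section, by means of the Weierstrass equation. A complex K3-surface with a polarization of degree $2$ is a double plane or has an elliptic fibration with a section, and a projective K3-surface of Picard number $\geq 12$ always has such a fibration (see \cite[Chapters 2 and 14]{h}). So all these K3-surfaces, and in particular all projective Kummer surfaces, have normal models.
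\end{ex}

\section{Higher dimension}

In dimension $n \geq 3$ the points of high multiplicity of a linear system need not be isolated. We therefore replace the set $\Sigma$ of Section 4 by the zero set of a multiplier ideal. We use the following consequence of Nadel's vanishing theorem (\cite[Proposition 9.4.26]{l}). Let $\Lambda$ be a linear system of divisors of class $D$ on a smooth projective $n$-fold $V$, let $\lambda > 0$ be rational, and let $L$ and $M$ be divisors such that $L - \lambda D$ is ample and $M$ is very ample. Then $\cO_V(K_V + L + nM) \otimes \cJ(\lambda \cdot \Lambda)$ is globally generated.

\begin{theorem} \label{thm6.1}
For every $n \geq 2$ there is a number $N(n)$ with the following property. Let $(A,\theta)$ be a complex principally polarized abelian variety of dimension $n$ with $\NS(A) = \ZZ\theta$, and let $a \in A$ be a point of finite order $N > N(n)$. Then the torsor $T(A,a)$ of Example {\em \ref{ex4.3}} is not birational over $\CC(s)$ to a normal hypersurface in $\PP^{n+1}$.
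\end{theorem}

\begin{proof}
We extend the ground field to $k = \CC((s))$. Assume that $T(A,a)$ is birational to a normal hypersurface $X$ of degree $d$. We have to show that $N$ is bounded, by which we always mean bounded in terms of $n$. Put
$$
\beta := 144 \cdot 3^{n-1}(n-1)!.
$$
A general line defines a zero-cycle of degree $d$ on $T(A,a)$. So $N$ divides $d$ by Example \ref{ex4.3}, and we may assume that $d \geq \beta$.

Over $\bar k$ we identify $T(A,a)$ with $A$. The map to $X$ is given by a linear system $\Lambda$ without fixed components, of numerical class $l\theta$ with $l \geq 1$. Let $\sigma: S \ra A$ be a log resolution of $\Lambda$ with exceptional prime divisors $E_i$. The pull-back $H$ of a hyperplane section of $X$ and the canonical class are
$$
H \equiv l\,\sigma^*\theta - \sum m_iE_i \quad \mbox{and} \quad K_S = \sum k_iE_i
$$
with $m_i \geq 0$ and $k_i \geq 1$. Since $X$ is normal, its section $C$ by a general plane is a smooth curve in the open set over which $S \ra X$ is an isomorphism. It is contained in no $E_i$, and
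$$
H \cdot C = d, \qquad K_S \cdot C = d(d-n-2) < d^2.
$$

By the hard Lefschetz theorem the class of $\sigma_*[C]$ equals $c\,\theta^{n-1}/(n-1)!$ for some $c>0$. So $\sigma^*\theta \cdot C = nc$, and \eqref{eq2.2} shows that $u^*\Theta \equiv c\,\widehat\theta$, where $\widehat\theta$ is the dual principal polarization. According to Proposition \ref{prop3.2} there is an effective divisor of this class with a point of multiplicity $\geq h(d)$. Its degree with respect to the very ample class $3\widehat\theta$ is $c \cdot 3^{n-1}n!$. Hence this number is at least $h(d)$, and \eqref{eq3.2} gives $nc \geq 2d^2/\beta$. Consequently
$$
\sum m_i\,E_i \cdot C = lnc - d \geq \frac{l}{\beta}\,d^2 > \frac{l}{\beta} \sum k_i\,E_i \cdot C.
$$
So for some $i$ we have $\frac{2\beta}{l}m_i > 2k_i \geq k_i+1$. This means that the multiplier ideal $\cJ(\frac{2\beta}{l} \cdot \Lambda)$ is not trivial.

Its zero set $Z$ is a non-empty proper closed subset of $A_{\bar k}$. By the result quoted above it is cut out by divisors in $|(2\beta + 1 + 3n)\theta|$. So by B\'ezout's theorem its degree, that is the sum of the degrees of its components in the embedding by $3\theta$, is bounded. The reduction $Z_0 := r(Z) \subset A(\CC)$ is the union of the supports of the flat limits of these components. Hence it is also a non-empty proper closed subset of bounded degree. Since $\Lambda$ is defined over $k$, the set $Z$ is stable under $p \mapsto \tau * p$, and \eqref{eq4.2} gives $Z_0 + a = Z_0$.

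Thus $a$ lies in the stabilizer
$$
\bigcap_{z \in Z_0} (Z_0 - z)
$$
of $Z_0$. This is a proper closed subgroup of $A$. It is finite, because an abelian variety of Picard number $1$ is simple. All translates of $Z_0$ have the same degree, and each of them is cut out by hypersurfaces of at most this degree. So, again by B\'ezout's theorem, the order of the stabilizer is bounded, and hence so is $N$.
\end{proof}

The bounds of Theorem \ref{thm4.1} are the same for all polarizations, and they hold for the surfaces of \cite{clm1}. So a negative answer for complex abelian surfaces will need a further argument. We are left with the following question:

\begin{qu}
Does a very general complex abelian surface with a polarization of type $(1,\delta)$ have a normal model if $\delta$ is large?
\end{qu}

\end{document}
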